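\documentclass[12pt]{iopart}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ex}[1]{\langle#1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\rm E}}
\newcommand{\nc}{n_{\rm c}}
\newcommand{\nsq}{n_{\rm s}}
\newcommand{\nth}{n_{\rm th}}
\newcommand{\SM}{S{\o}rensen-M{\o}lmer}

\begin{document}

\title{Full entanglement depth from polarization squeezing, and the cost of observing it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed-form spin-squeezing inequality that bounds the entanglement depth of $N$ qubits using the squeezed noise and the deficit of the total spin from its maximum. It assumes no symmetry and is insensitive to anti-squeezing. For polarization-squeezed light it certifies genuine $N$-partite entanglement for every $N$, at any squeezing and loss, with an explicit and asymptotically sharp noise tolerance. For bright squeezed beams it improves on the criteria of S{\o}rensen and M{\o}lmer and of Vitagliano et al., and we find the exact macroscopic boundary of the $k$-producible states in these two variables. We then determine the cost of certifying a depth greater than $k\ge N/2$. Three polarization settings suffice with $O([k/(N-k)]^2)$ pulses. For sufficiently lossy light, no photon-by-photon measurement scales better, while joint measurements need $\Theta(k/(N-k))$ pulses. Any fixed fraction of the photons can thus be shown to be entangled with $O(N^0)$ pulses, but genuine $N$-partite entanglement cannot.
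\end{abstract}
\maketitle

\section{Introduction}

Spin-squeezing inequalities (SSIs) infer entanglement among many particles from a few moments of their collective spin. The first of them showed that a squeezed ensemble cannot be separable \cite{Sorensen}. S{\o}rensen and M{\o}lmer \cite{SM} obtained a lower bound on the size of the entangled groups, the entanglement depth, which was later extended to fluctuating particle number \cite{Hyllus} and to unequal groups \cite{Fadel}. Duan \cite{Duan}, L\"ucke et al. \cite{Lucke} and Vitagliano et al. \cite{Vitagliano} replaced the mean spin by second moments. Their criteria apply also to unpolarized states and tolerate more noise.

Mitchell and Beduini \cite{MB} brought these ideas to polarization-squeezed light, whose photons can be analyzed one at a time. They found from the \SM\ theory that a finite fraction of the photons is entangled. They computed genuine multipartite entanglement (GME) up to $N=10$ photons and pair entanglement up to $N=100$, and estimated that detection needs $O(N^0)$ pulses. The pair entanglement was subsequently observed \cite{Beduini}.

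A gap remains between what is true of an ideal state and what these inequalities can certify. A state supported on the symmetric subspace is either fully separable or GME \cite{Ichikawa,Chen}, so an ideal squeezed beam has full depth. This argument needs exact symmetry, which no measurement can establish. Chen et al. \cite{Chen} showed that the conclusion survives sufficiently small noise, and gave thresholds for Dicke states. For a mixed state with a few dB of squeezing, however, the SSIs above certify only part of the ensemble, even from perfect data. The statistical cost is also unsettled, because rare events with large fluctuations make rigorous tests of squeezing expensive at large $N$ \cite{Wagner,Carrera}; see also \cite{Bonsel}.

In this article we close the first gap with an SSI that reaches full depth for every squeezed symmetric state, and that says how much depth is lost when the symmetry is imperfect. We show that it is optimal in the macroscopic limit. We then give a test based on it, with a guarantee against all states of smaller depth, and prove matching lower bounds on the number of pulses. We also obtain the large-$N$ pair concurrence, which accounts for the optimal squeezing found numerically in \cite{MB}. All results are analytic, and the derivations are in the Appendices.

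\section{Scenario}

We take the source of \cite{MB}. A coherent state of real amplitude $\alpha$ in the horizontal ($H$) polarization is combined with a zero-mean Gaussian state $\rho_V$ in the vertical ($V$) polarization of the same mode. We describe it by
\be
\nc\equiv\alpha^2>0,\qquad n\equiv\ex{a_V^\dagger a_V},\qquad m\equiv\ex{a_V^2}\ge0 .
\ee
In the parameters of \cite{MB}, $n=\nsq+\nth+2\nsq\nth$ and $m=(1+2\nth)\sqrt{\nsq(\nsq+1)}$. The light is squeezed if $m>n$. A transmission $\eta$ multiplies $\nc$, $n$ and $m$ by $\eta$, and we use their values at the detectors. To represent mode mismatch, we allow a mean number $n_\perp$ of stray $V$ photons in other modes. We set $n_\perp=0$ from section \ref{sec:state} on.

The pulse is spread over many polarization analyzers, so that each detected photon is a qubit labelled by its analyzer. A state of $N$ qubits is $k$-producible if it is a mixture of products of groups of at most $k$ qubits. The grouping may differ from term to term. The depth is the smallest such $k$, and GME means depth $N$.

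\section{Macroscopic quantum features}

The Stokes operators ${\bf S}=(S_x,S_y,S_z)$ are the collective spin of the qubits. Here $S_x=N/2-\hat n$, where $\hat n$ counts $V$ photons, and $S_z$ is the squeezed component. For fixed $N$ we use two numbers,
\be
v\equiv\frac{4\ex{S_z^2}}{N},\qquad D\equiv\ex{\hat D},\qquad \hat D\equiv\frac{N(N+2)}{4}-{\bf S}^2 .
\ee
When $\ex{S_z}=0$, squeezing by the Wineland criterion \cite{Wineland} implies $v<1$. The deficit $\hat D$ is twice the sum, over all pairs, of the projector onto the singlet. It vanishes precisely on the symmetric subspace, and it can be measured with three polarization settings.

In terms of modes $i,j$ we have $\hat D=\sum_{i<j}A_{ij}^\dagger A_{ij}$, with $A_{ij}=a_{Hi}a_{Vj}-a_{Vi}a_{Hj}$. Averaging over the whole beam, including its number fluctuations, gives
\be
\label{eq:beam}
\ex{\hat D}=\nc n_\perp,\qquad \ex{N-4S_z^2}=2\nc(m-n).
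\ee
For a bright beam, therefore, $v=1-2(m-n)$ and $d\equiv D/N=n_\perp$. Neither loss nor thermal noise in the matched mode contributes to $D$.

\section{Microscopic quantum features}
\subsection{Depth of entanglement}

{\it Every $k$-producible state of $N$ qubits, symmetric or not, obeys}
\be
\label{eq:main}
D\ \ge\ \frac{N(N-k)}{4}\,\frac{(1-v)_+^2}{1+kv},
\ee
where $x_+\equiv\max(x,0)$. Equivalently, any state with $v<1$ has depth
\be
\label{eq:depth}
k\ \ge\ \frac{N^2(1-v)^2-4D}{N(1-v)^2+4Dv}.
\ee
At $D=0$ this gives $k=N$, however weak the squeezing.

The proof, in \ref{app:ineq}, starts from the group decomposition of $\ex{{\bf S}^2}$ used in \cite{Lucke,Vitagliano} and from the uncertainty relation used in \cite{SM}. The general criteria of \cite{Lucke,Vitagliano} drop the contribution of the squeezed component to the total spin, and we keep it. The difficulty is that the terms of a mixture can be tilted out of the $xy$ plane, which lowers their variance at no cost in $D$. We control these tilts with a second uncertainty relation.

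In the macroscopic limit, $N\to\infty$ at fixed $0<v<1$ and $d$, the depth fraction $\beta\equiv k/N$ satisfies
\be
\label{eq:macro}
\beta\ \ge\ \frac{h}{h+d},\qquad h=h(v)\equiv\frac{(1-v)^2}{4v}.
\ee
Here $h$ is the photon number of a pure squeezed vacuum with noise $v$. Thus $h\le n$, with equality only if $\rho_V$ is pure.

The earlier criteria can be put in the same form. The \SM\ bound uses the total number $n+d$ of $V$ photons. The criterion of \cite{Vitagliano}, which strengthens those of \cite{Duan,Lucke}, depends on the second moments through $D+\ex{S_z^2}$. In the same limit they give, respectively,
\be
\label{eq:old}
\beta\ge\frac{h}{n+d}\qquad\mbox{and}\qquad\beta\ge\frac{h}{h+d+v/4}.
\ee
Equation (\ref{eq:macro}) is strictly stronger than the first for every mixed $\rho_V$, and strictly stronger than the second always. For example, take $v=1/2$ (3 dB of squeezing), 10 dB of anti-squeezing and $n_\perp=0.01$, so that $h=1/8$ and $n=17/8$. The two bounds (\ref{eq:old}) certify about 6\% and 48\% of the photons, while (\ref{eq:macro}) certifies more than 92\%. At finite size and near Dicke states, where $kv$ is of order one or less, the numerically evaluated criterion of \cite{Vitagliano} can still be the stronger one.

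The same proof gives the best possible macroscopic criterion in these variables. For $\lambda>0$ define
\be
\psi(p)\equiv\frac12\left[\sqrt{(1-p)(1-p+\lambda p)}-(1-p)\right].
\ee
{\it As $N\to\infty$ with $k/N\to\beta\in(0,1)$, the minimum over $k$-producible states satisfies}
\be
\label{eq:boundary}
\min\left(d+\frac{\lambda v}{4}\right)\ \to\ \ell\,\psi(\beta)+\psi(1-\ell\beta),\qquad \ell\equiv\lfloor1/\beta\rfloor .
\ee
This is shown in \ref{app:boundary}. Since the $k$-producible states form a convex set, these lines determine its lower boundary in the $(v,d)$ plane for $0<v<1$. When $1/\beta$ is an integer their envelope is (\ref{eq:macro}). The extremal states are then products of identical squeezed groups, as in the numerical construction of \cite{Lucke}. For other $\beta$, (\ref{eq:boundary}) sharpens (\ref{eq:macro}).

\subsection{State of detected $N$-tuples}
\label{sec:state}

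For $\mu,\nu\ge0$, let $\E$ be the linear functional on polynomials in $\xi,\bar\xi$ defined by
\be
\label{eq:E}
\E\left[\rme^{s\xi+t\bar\xi}\right]=\exp\left[\nu st+\frac{\mu}{2}(s^2+t^2)\right].
\ee
For $\nu\ge\mu$ this is an ordinary Gaussian average. With $\ket{\xi}\equiv\ket{H}+N^{-1/2}\xi\ket{V}$, define for $r\le N$
\be
\label{eq:R}
R_r\equiv\E\left[(\ket{\xi}\bra{\xi})^{\otimes r}\right],\qquad Z_r\equiv{\rm Tr}\,R_r,\qquad\rho^{(r)}\equiv R_r/Z_r .
\ee
We also write $A\equiv\mu+\nu$ and $B\equiv\mu-\nu$.

Two natural $N$-photon states have the form $\rho^{(N)}$. The observable density matrix (ODM) of \cite{MB} is built from Glauber's normally ordered moments. By Wick's theorem it has
\be
\label{eq:ODM}
\mu=\frac{N}{\nc}\,m,\qquad\nu=\frac{N}{\nc}\,n .
\ee
The state conditioned on exactly $N$ counts is built instead from $\bra{0}\rme^{sa_V}\rho_V\rme^{ta_V^\dagger}\ket{0}$. Reading this off from the Gaussian $Q$ function of $\rho_V$ gives
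\be
\label{eq:counted}
A=\frac{N}{\nc}\,\frac{m+n}{1+m+n},\qquad B=\frac{N}{\nc}\,\frac{m-n}{1-m+n}.
\ee
In both cases squeezing is equivalent to $B>0$. The second state has $A<1$ at the typical count $N=\nc$.

\subsection{Genuine multipartite entanglement}

For the ideal states, known results already settle the question for all $N\ge2$. If $B\le0$, (\ref{eq:R}) is a separable decomposition. If $B>0$, projecting $N-2$ photons onto $H$ leaves $R_2$. Its $HH,VV$ coherence $\mu/N$ exceeds its $HV$ and $VH$ populations $\nu/N$, so its partial transpose is not positive \cite{MB}. Hence $\rho^{(N)}$ is entangled, and being symmetric it is GME \cite{Ichikawa,Chen}.

Equation (\ref{eq:main}) makes this property measurable. Setting $k=N-1$, {\it any $N$-qubit state with $v<1$ is GME if}
\be
\label{eq:GME}
D<\frac{N(1-v)^2}{4[1+(N-1)v]} .
\ee
The right side tends to $h(v)$ for large $N$. This threshold is sharp, because one $H$ photon together with a pure squeezed state of the other $N-1$ has $D\to h(v)$ (\ref{app:boundary}).

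No post-selection on $N$ is required. For an $N$-photon state that is not GME, (\ref{eq:main}) implies $ND\ge(N-Q)_+^2/[4(1+Q)]$, where $Q\equiv Nv$. This holds trivially for $N=0,1$, and the right side is jointly convex in $N$ and $Q$. A beam with no GME component therefore obeys
\be
\ex{N\hat D}\ \ge\ \frac{\ex{N-4S_z^2}_+^2}{4(1+4\ex{S_z^2})}.
\ee
By (\ref{eq:beam}), a single-mode beam violates this inequality if and only if it is squeezed, at any brightness and any nonzero transmission.

\subsection{Pair entanglement}

Let ${\cal C}$ be the concurrence of two photons of $\rho^{(N)}$. For fixed $0<B<A$ we show in \ref{app:corr} that
\be
\label{eq:conc}
\lim_{N\to\infty}N{\cal C}=\lim_{N\to\infty}(1-v)=\frac{2B}{c\,(c+B)},\qquad c\equiv\max(1,A).
\ee
The change at $A=1$ is a transition, above which the number of $V$ photons grows in proportion to $N$.

Consider the ODM with $N=\nc$ and $\nth=0$. Then $A=1$ at $\nsq=1/3$. Below this value the limit is $2B/(1+B)$, which increases with $\nsq$. Above it the limit is $[m(\sqrt{\nsq}+\sqrt{\nsq+1})^2]^{-1}$, which decreases. The maximum is $N{\cal C}=1/2$, at exactly $\nsq=1/3$. This explains the peak near $\nsq=0.3$ and the value ${\cal C}/2\approx0.23/N$ found for $N\le100$ in \cite{MB}. The peak is particular to the ODM. For the state (\ref{eq:counted}) with $N=\nc$, the limit is $2(m-n)$, which increases with the squeezing.

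\section{Prospects for observation}

We now count the pulses needed to certify a depth greater than $k$, for $N/2\le k\le N-1$. Fix $\mu>\nu\ge0$ with $A<1$, and let
\be
\epsilon\equiv(N-k)/k .
\ee
A test receives $M$ independent copies of an unknown $N$-qubit state. It must accept $\rho^{(N)}$ with probability at least $2/3$, and accept any $k$-producible state with probability at most $1/3$. Repetition and a majority vote reduce both errors exponentially.

We call a strategy photon-by-photon if each pulse is measured with a POVM whose elements are sums of positive product operators. The POVM may depend on the results of earlier pulses. This class includes arbitrary feed-forward between the analyzers.

For all sufficiently large $N$, with constants that depend only on $\mu$ and $\nu$, we have the following.
\begin{enumerate}
\item[(i)] {\it A fixed polarization filter and the three settings $S_x,S_y,S_z$ give a test with $M=O(\epsilon^{-2})$.}
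\item[(ii)] {\it If $\nu>0$ and $\mu+\mu^2/\nu<1$, every photon-by-photon test needs $M=\Omega(\epsilon^{-2})$.}
\item[(iii)] {\it With unrestricted measurements, $M=\Theta(\epsilon^{-1})$ is necessary and sufficient.}
\end{enumerate}
The tests are constructed in \ref{app:tests} and the lower bounds are proved in \ref{app:lower}.

The filter in (i) is a partial polarizer that transmits $H$ fully and $V$ with amplitude $1/2$. A pulse scores zero if any photon is rejected by it. The filter acts on each photon separately, so it cannot increase the depth. It also suppresses large spin fluctuations exponentially, which bounds the variance of the score for every input state, uniformly in $N$. This removes the problem of rare events \cite{Wagner,Carrera}.

The condition in (ii) asks for enough loss. Let a pure squeezed vacuum, with $\tau$ the hyperbolic tangent of its squeezing parameter, be detected with efficiency $\eta$. Then (\ref{eq:counted}) at $N=\nc$ gives $A=\eta\tau/[1-(1-\eta)\tau]$ and $B=\eta\tau/[1+(1-\eta)\tau]$. The condition becomes
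\be
\tau<\frac{1-2\eta}{(1-\eta)^2}.
\ee
It covers weak squeezing at any $\eta<1/2$, and more than 9 dB of source squeezing at $\eta=0.3$. For the ODM it holds whenever $N/\nc$ is small enough.

For $k=\beta N$ with fixed $\beta<1$, statement (i) gives $M=O(N^0)$. This proves the scaling estimated in \cite{MB} from pair correlations, now for macroscopic depth and with no assumption on the source. For GME the cost is $\Theta(N)$ in general, and $\Theta(N^2)$ photon by photon under the condition of (ii). The $k$-producible states used in the lower bounds are permutation invariant, so assuming permutation invariance does not reduce these costs.

\section{Conclusion}

The depth implied by spin squeezing is limited by the departure from the symmetric subspace, and not by the mixedness of the state. Equation (\ref{eq:main}) expresses this for all $N$ and $k$, and (\ref{eq:boundary}) gives the optimal macroscopic form. For polarization-squeezed light, any fixed fraction of the photons can be certified as entangled with a number of pulses independent of $N$. Certifying all of them takes a number that grows with $N$, and for lossy light there is a quadratic advantage in measuring the photons jointly.

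The inequality applies equally to atomic ensembles, where it gains most when the loss of contrast comes from anti-squeezing. Its demands should be kept in view: by (\ref{eq:GME}), certifying GME at fixed squeezing needs a singlet probability per pair of order $N^{-2}$. We have not determined the photon-by-photon cost at high detection efficiency, where it lies between $\epsilon^{-1}$ and $\epsilon^{-2}$.

\appendix

\section{The depth inequality}
\label{app:ineq}

For $s\ge0$ let
\be
\label{eq:phi}
\varphi_k(s)\equiv\frac{(1-s)_+^2}{1+ks}=\sup_{t\ge0}\left[2t(1-s)-t^2(1+ks)\right].
\ee
The second form shows that $\varphi_k$ is convex and non-increasing. Also $\varphi_k(s)\le(1-s)_+$.

{\it One group.} Take any state of $k$ qubits with collective spin ${\bf s}$. Define ${\bf u}\equiv2\ex{\bf s}/k$, $w\equiv1-|{\bf u}|^2$, $z\equiv u_z$ and $v_l\equiv4\,{\rm var}(s_l)/k$. We claim that, for all $t\ge0$,
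\be
\label{eq:group}
\varphi_k(v_z+t)\ \le\ w+(z^2-t/k)_+ .
\ee
Rotate about the $z$ axis so that $u_y=0$. The bound $\ex{{\bf s}^2}\le k(k+2)/4$ and two Robertson relations give
\be
\label{eq:three}
v_x+v_y+v_z\le2+kw,\qquad v_zv_y\ge1-w-z^2,\qquad v_xv_y\ge z^2 .
\ee
The first two imply $v_z(2+kw-v_z)\ge1-w-z^2$. This rearranges to $w(1+kv_z)+z^2\ge(1-v_z)^2$, and so
\be
\label{eq:end1}
\varphi_k(v_z)\le w+z^2 .
\ee
At $z=0$ this is the analytic bound of \cite{SM}.

Next we show that $s\equiv v_z+z^2$ satisfies
\be
\label{eq:end2}
\varphi_k(s)\le w .
\ee
If $s\ge1-w$, this follows from $\varphi_k(s)\le(1-s)_+$. Otherwise $s<1$ and $v_zv_y\ge1-w-z^2>v_z$, so $v_y>1$. The third relation in (\ref{eq:three}) then gives $z^2-v_x\le z^2(1-1/v_y)\le z^2(v_y-1)$. Therefore
\begin{eqnarray}
s(2+kw-s)&\ge& s v_y-s(z^2-v_x)\nonumber\\
&\ge& s v_y-z^2(v_y-1)=v_zv_y+z^2\ \ge\ 1-w ,
\end{eqnarray}
which rearranges to (\ref{eq:end2}).

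By (\ref{eq:end2}) and monotonicity, (\ref{eq:group}) holds for $t\ge kz^2$. By (\ref{eq:end1}) it holds at $t=0$. Between these points its left side is convex and its right side is linear, so it holds for all $t\ge0$.

{\it A product of groups.} Let the groups have sizes $k_i\le k<N$, and let $p_i\equiv k_i/N$. Denote the quantities ${\bf u},w,z,v_z$ of group $i$ by ${\bf u}_i,w_i,z_i,v_i$, and put $\bar{\bf u}\equiv\sum_ip_i{\bf u}_i$, with $z$ component $\bar z$. Expanding $\ex{{\bf S}^2}$ and using $\ex{{\bf s}_i^2}\le k_i(k_i+2)/4$ gives
\begin{eqnarray}
4D&\ge&\sum_{i\ne j}k_ik_j(1-{\bf u}_i\cdot{\bf u}_j)\label{eq:expand}\\
&=&\sum_ik_i(N-k_i)w_i+N\sum_ik_i|{\bf u}_i-\bar{\bf u}|^2 .\label{eq:expand2}
\end{eqnarray}
The equality uses $2(1-{\bf u}_i\cdot{\bf u}_j)=w_i+w_j+|{\bf u}_i-{\bf u}_j|^2$.

Variances add in a product state, so $v=\sum_ip_is_i$, where $s_i\equiv v_i+t$ and $t\equiv N\bar z^2$. The Cauchy-Schwarz inequality gives $z_i^2\le(z_i-\bar z)^2/(1-p_i)+\bar z^2/p_i$, that is,
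\be
(z_i^2-t/k_i)_+\le\frac{N}{N-k_i}(z_i-\bar z)^2 .
\ee
Inserting this in (\ref{eq:group}) and comparing with (\ref{eq:expand2}), we obtain
\be
\label{eq:partition}
4D\ \ge\ \sum_ik_i(N-k_i)\,\varphi_{k_i}(s_i),\qquad\sum_ip_is_i=v .
\ee
Now $(N-k_i)\varphi_{k_i}\ge(N-k)\varphi_k$, so Jensen's inequality gives $4D\ge N(N-k)\varphi_k(v)$. Since $D$ and $v$ are linear in the state and $\varphi_k$ is convex, this extends to mixtures. That proves (\ref{eq:main}), the case $k=N$ being trivial.

\section{Correlation functions}
\label{app:corr}

For a polynomial $g$, write $\exp(\mu\partial_y^2/2)g(y)=\sum_lG_ly^l$. Then
\be
\label{eq:norm}
\|g\|_\nu^2\equiv\E\left[g(\xi)\bar g(\bar\xi)\right]=\sum_l l!\,\nu^l|G_l|^2 ,
\ee
as one checks on exponentials using (\ref{eq:E}). In particular $R_r\ge0$.

With $Y\equiv(\xi-\bar\xi)/2\rmi$, Gaussian integration gives the power series
\begin{eqnarray}
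\E[\rme^{s\xi\bar\xi}]=(1-As)^{-1/2}(1+Bs)^{-1/2}\equiv\sum_qc_qs^q,\\
\E[Y^2\rme^{s\xi\bar\xi}]=-\frac B2(1-As)^{-1/2}(1+Bs)^{-3/2}\equiv-\frac B2\sum_qc'_qs^q .
\end{eqnarray}
The coefficients are polynomials in $\mu,\nu$, so these identities extend from $\nu\ge\mu$ to all values. Since $|B|\le A$,
\be
\label{eq:cq}
0\le c_q=\|\xi^q\|_\nu^2/q!\le A^q .
\ee
Let $(r)_q\equiv r(r-1)\cdots(r-q+1)$. The weight of $q$ vertical photons in $R_r$ is $(r)_qN^{-q}c_q$. For $A<1$ it follows that $1\le Z_r\le1/(1-A)$, and that all moments of $\hat n$ are bounded uniformly in $N$.

The Pauli operator along $S_z$ has $\bra{\xi}\sigma_z\ket{\xi}=2Y/\sqrt N$. From $v=1+(N-1)\ex{\sigma_z\otimes\sigma_z}$ we find
\be
\label{eq:vN}
1-v=2B\,\frac{N-1}{N}\,\frac{\sum_q(N-2)_qN^{-q}c'_q}{\sum_q(N)_qN^{-q}c_q}.
\ee
For $A<1$ both series converge absolutely at $s=1$, and dominated convergence gives
\be
\label{eq:limits}
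v\to\frac{1-B}{1+B},\qquad\ex{\hat n}\to\frac{A}{2(1-A)}-\frac{B}{2(1+B)} .
\ee
For $\nu=0$, i.e. $A=B$, the second limit equals $h(v)$.

Now let $A\ge1$ and $0<B<A$, so that all $c_q>0$. The dominant singularity is at $s=1/A$, and Darboux's method \cite{Flajolet} gives $c_q\sim A^q[\pi q(1+B/A)]^{-1/2}$ and $c'_q/c_q\to A/(A+B)$. The weights $(N)_qN^{-q}c_q$ have a sum that diverges with $N$, and successive ratios $(1-q/N)c_{q+1}/c_q$, where $c_{q+1}/c_q\to A$. Under the normalized weights, therefore, $q\to\infty$ and $q/N\to1-1/A$ in probability. The quotient in (\ref{eq:vN}) is the mean of the bounded quantity
\be
\frac{c'_q}{c_q}\,\frac{(N-q)(N-q-1)}{N(N-1)} ,
\ee
and so tends to $1/[A(A+B)]$. This gives the limit of $1-v$ in (\ref{eq:conc}).

Moments of odd order vanish under $\E$. The two-photon state $\varrho$ thus has only diagonal and anti-diagonal elements, with $\varrho_{22}=\varrho_{33}=\varrho_{23}$ and $\ex{\sigma_z\otimes\sigma_z}=2(\varrho_{23}-\varrho_{14})$. When $v<1$ its concurrence is $2(\varrho_{14}-\varrho_{23})=(1-v)/(N-1)$ \cite{Wang}. This completes (\ref{eq:conc}).

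\section{The macroscopic boundary}
\label{app:boundary}

Extend $h$ by $h(s)=0$ for $s\ge1$. Direct minimization gives
\be
\label{eq:psimin}
\psi(p)=\min_{s>0}\left[(1-p)h(s)+\lambda ps/4\right]\qquad(0<p<1),
\ee
attained at $s=[(1-p)/(1-p+\lambda p)]^{1/2}$. The function $\psi$ is concave on $[0,1]$, being a geometric mean of two linear functions minus a linear one, and $\psi(0)=0$.

By linearity it is enough to bound products of groups. Merging groups, we may assume that at most one has size $\le k/2$, so that there are at most $2N/k+1$ of them. Since $k_i\varphi_{k_i}(s_i)\ge4h(s_i+1/k_i)$, equations (\ref{eq:partition}) and (\ref{eq:psimin}) give
\be
d+\frac{\lambda v}{4}\ \ge\ \sum_i\psi(p_i)-\frac{\lambda}{4N}\left(\frac{2N}{k}+1\right).
\ee
The fractions $p_i\le k/N$ are majorized by the partition that has as many parts equal to $k/N$ as possible. By concavity that partition minimizes the sum. Its value is continuous in $k/N$, which proves the lower bound in (\ref{eq:boundary}).

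For the converse, take groups with limiting fractions $\beta,\ldots,\beta,1-\ell\beta$, and put any remaining $o(N)$ photons in $H$. Prepare each group in the state of section \ref{sec:state} for its own size, with $\nu=0$ and with $B$ chosen by (\ref{eq:limits}) to give the minimizing noise $s_i$ in (\ref{eq:psimin}). Each group is symmetric, so (\ref{eq:expand}) is an equality. Each ${\bf u}_i$ points along $x$ and has length $1-2n_i/k_i$, where $n_i\to h(s_i)$ is the mean number of $V$ photons in the group. Hence
\be
D=\sum_i(N-k_i)n_i-\sum_{i\ne j}n_in_j ,
\ee
and $d+\lambda v/4\to\sum_i\psi(p_i)$, as required. The same formula with $k_1=N-1$, $k_2=1$ and $n_2=0$ gives $D=n_1\to h(v)$. This is the sharpness of (\ref{eq:GME}).

\section{Construction of the tests}
\label{app:tests}

From here on, $C$ denotes constants that depend only on $\mu$ and $\nu$.

The filter is $F\equiv2^{-\hat n}$. It is a product operator, so $F\sigma F$ is an unnormalized $k$-producible state whenever $\sigma$ is $k$-producible. It maps $R_N$ to the same operator with parameters $\mu/4,\nu/4$. The target state $\rho^{(N)}$ therefore passes with probability at least $1-A$, and by (\ref{eq:limits}) its noise after the filter tends to $(4-B)/(4+B)$.

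Fix $v_0$ strictly between this limit and 1, and put $s\equiv(1-v_0)/2$. With $\hat v\equiv4S_z^2/N$, define
\be
G\equiv2s(1-\hat v)-s^2(\hat v+1/k),\qquad W\equiv\hat D/N-\epsilon G/4 .
\ee
Taking $t=s/k$ in (\ref{eq:phi}), inequality (\ref{eq:main}) gives
\be
\label{eq:sound}
{\rm Tr}[WF\sigma F]\ge0\qquad\mbox{for $k$-producible }\sigma .
\ee
The filtered target has $D=0$ and, for large $N$, $v\le v_0$. Hence
\be
\label{eq:complete}
{\rm Tr}[GF\rho^{(N)}F]\ge g_0\equiv2s^2(1-A),\qquad{\rm Tr}[WF\rho^{(N)}F]\le-\epsilon g_0/4 .
\ee

{\it Statement (i).} We have $\hat D/N=\frac12+\hat n(1-\hat n/N)-S_y^2/N-S_z^2/N$. Thus $W=\sum_lf_l(S_l)$, a sum of three functions of single Stokes components. For each pulse, choose $l$ uniformly and measure $S_l$ after the filter. Score $3f_l$ of the outcome, or zero if the filter rejects a photon. On any state $\sigma$, the score has mean ${\rm Tr}[WF\sigma F]$ and second moment at most $3\sum_l\|f_l(S_l)F\|^2$.

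These norms are bounded. Clearly $\|\hat nF\|\le1$. On the subspace $\hat n=q$, the collective operators that raise and lower $\hat n$ have norm at most $\sqrt{N(q+1)}$. Each of $S_y^2$ and $S_z^2$ is a sum of four products of two such operators, with coefficients of modulus $1/4$. Each product maps different subspaces to orthogonal ones. Therefore
\be
\|S_{y,z}^2F\|\le N\sup_q\,(q+2)2^{-q}=2N .
\ee
Since $\epsilon\le1$, the variance of the score is at most $C$ for every $\sigma$. Accept if the average score is below $-\epsilon g_0/8$. By (\ref{eq:sound}), (\ref{eq:complete}) and Chebyshev's inequality, both errors are at most $C/(M\epsilon^2)$.

{\it Sufficiency in (iii).} Let $\Pi$ project onto the symmetric subspace. The operators $\hat D$ and $\hat n$ commute. On a joint eigenspace with total spin $N/2-j$ and $\hat n=q$, we have $j\le q$ and $\hat D=j(N+1-j)\le Nq$. Hence $F\hat DF/N\le(1-\Pi)/4$, and (\ref{eq:sound}) implies
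\be
{\rm Tr}[(1-\Pi)\sigma]\ \ge\ \epsilon\,{\rm Tr}[GF\sigma F]\qquad\mbox{for $k$-producible }\sigma .
\ee
Use $O(1)$ pulses to estimate ${\rm Tr}[GF\sigma F]$ as above, and reject if the estimate is below $3g_0/4$. Then measure $\Pi$ on $O(1/\epsilon)$ further pulses, and reject if any of them is not symmetric. The target passes the first stage with high probability and the second with certainty. A $k$-producible state with ${\rm Tr}[GF\sigma F]<g_0/2$ fails the first stage with high probability. Any other fails each projection with probability at least $\epsilon g_0/2$.

\section{Lower bounds}
\label{app:lower}

Let $\sigma_L$ be the state in which a uniformly random set of $L$ photons is in $H$ and the others are in $\rho^{(N-L)}$. It is permutation invariant, and $\sigma_0=\rho^{(N)}$. For $L=N-k$ it is $k$-producible, so a test must distinguish $M$ copies of $\sigma_0$ from $M$ copies of $\sigma_L$ with total variation distance at least $1/3$.

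{\it Necessity in (iii).} Each term of $\sigma_L$ is $\rho^{(N)}$ conditioned on $L$ given photons being $H$. This event has probability $p\ge1-L\ex{\hat n}/N\ge1-C\epsilon$. The root fidelity of each term with $\rho^{(N)}$ is $\sqrt p$, and by concavity that of $\sigma_L$ is no smaller. The trace distance between $M$ copies is then at most $\sqrt{1-p^M}\le\sqrt{CM\epsilon}$ \cite{Fuchs}. Thus $M=\Omega(1/\epsilon)$.

{\it Statement (ii).} The idea is to compare the probabilities for the squeezed state with those for noisier, classical states, for which dividing out one photon is a bounded operation. Since $\mu+\mu^2/\nu<1$, we can fix
\be
\nu<\mu<\nu_0<\nu_1<\nu_2\equiv\nu_1^2/\nu,\qquad\mu+\nu_2<1 .
\ee
Write $\|\cdot\|$ for the norm (\ref{eq:norm}) at $\nu$, and $\|\cdot\|_j$ for that at $\nu_j$, always with the same $\mu$. For all polynomials $g$ and complex $\zeta$,
\begin{eqnarray}
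\|g\|\le\|g\|_0,\qquad\|g\|_1^2\le\|g\|\,\|g\|_2,\label{eq:a}\\
\|\xi g\|_0+\|\xi^2g\|_0\le C\|g\|_1,\label{eq:b}\\
|\zeta|\,\|g\|_0\le C\|(1+\zeta\xi)g\|_0 .\label{eq:c}
\end{eqnarray}
The first line follows from (\ref{eq:norm}) and the Cauchy-Schwarz inequality. For the others, identify the orthonormal vectors $y^l/\sqrt{l!\,\nu_0^l}$ with Fock states of a mode $b$. Multiplication by $\xi$ becomes $y+\mu\partial_y$, which is $X\equiv\sqrt{\nu_0}\,b^\dagger+(\mu/\sqrt{\nu_0})\,b$. The powers of $l$ produced by $X$ and $X^2$ are absorbed by $(\nu_1/\nu_0)^l$, which gives (\ref{eq:b}). Finally $[X^\dagger,X]=\nu_0-\mu^2/\nu_0>0$, so $\|(1+\zeta X)g\|_0^2\ge|\zeta|^2(\nu_0-\mu^2/\nu_0)\|g\|_0^2$. This is (\ref{eq:c}).

We first consider replacing one photon out of $r\le N$. Define
\be
\Delta\equiv\sum_{i=1}^r\left(\ket{H}\bra{H}_i\otimes R_{r-1}-R_r\right).
\ee
We claim there is an operator $T\ge0$ with ${\rm Tr}\,T\le C$ such that, for every product vector $\ket{o}$,
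\be
\label{eq:key}
\bra{o}\Delta\ket{o}^2\le\bra{o}R_r\ket{o}\,\bra{o}T\ket{o}.
\ee
By homogeneity and continuity we may take $\bra{o}=\bigotimes_i(\bra{H}+\sqrt N\zeta_i\bra{V})$. Put $f(\xi)\equiv\prod_i(1+\zeta_i\xi)$, and let $f_I$ be the same product with the factors $i\in I$ omitted. Then $\bra{o}R_r\ket{o}=\|f\|^2$ and $\bra{o}\Delta\ket{o}=\sum_i(\|f_i\|^2-\|f\|^2)$. Now $f_i=f-g_i$, where $g_i\equiv\zeta_i\xi f_i$ and $\sum_ig_i=\xi f'$. Therefore
\be
|\bra{o}\Delta\ket{o}|\le2\|f\|\,\|\xi f'\|+\sum_i\|g_i\|^2 .
\ee

We bound $g_i$ in two ways. Applying (\ref{eq:c}) to $\xi f_i$ gives $\|g_i\|_0\le C\|\xi f\|_0$. Applying it to $\xi^2f_i$ in the identity $\xi f_i=\xi f-\zeta_i\xi^2f_i$ gives $\|g_i\|_0\le C|\zeta_i|(\|\xi f\|_0+\|\xi^2f\|_0)$. With $\theta_i\equiv\min(1,|\zeta_i|^2)$, equations (\ref{eq:a}) and (\ref{eq:b}) then yield $\|g_i\|^2\le C\theta_i\|f\|\,\|f\|_2$. Hence
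\be
\label{eq:mid}
\bra{o}\Delta\ket{o}^2\le C\|f\|^2\Big[\|\xi f'\|^2+\Big(\sum_i\theta_i\Big)^2\|f\|_2^2\Big].
\ee

It remains to bound the bracket by $\bra{o}T\ket{o}$. Its first term is $\bra{o}\hat nR_r\hat n\ket{o}$, and ${\rm Tr}[\hat nR_r\hat n]\le\sum_qq^2A^q$. For the second term, note that $\theta_i^2\le\theta_i$, and that both coefficients of $\sqrt{\theta_i}(1+\zeta_i\xi)$ have modulus at most $|\zeta_i|$. Thus
\be
\Big(\sum_i\theta_i\Big)^2\|f\|_2^2\le C\sum_{1\le|I|\le2}\ \sum_{j=0}^2\Big(\prod_{i\in I}|\zeta_i|^2\Big)\|\xi^jf_I\|_2^2 .
\ee
Each summand is the expectation in $\ket{o}$ of the positive operator
\be
N^{-|I|}\,(\ket{V}\bra{V})^{\otimes I}\otimes\E_2\left[(\xi\bar\xi)^j(\ket{\xi}\bra{\xi})^{\otimes(r-|I|)}\right],
\ee
where $\E_2$ has parameters $\mu,\nu_2$. By (\ref{eq:cq}), its trace is at most
\be
N^{-|I|}\sum_q\frac{(q+j)!}{q!}(\mu+\nu_2)^{q+j}\le CN^{-|I|}.
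\ee
There are at most $N^{|I|}$ sets of each size, so the total trace is bounded. This proves (\ref{eq:key}).

A photon-by-photon POVM can be refined to elements $\ket{o}\bra{o}$ with product vectors $\ket{o}$. Let $P_o\equiv\bra{o}R_r\ket{o}$ and $P'_o\equiv\bra{o}(R_r+\Delta/r)\ket{o}$. These are the unnormalized probabilities before and after one random photon is replaced. By (\ref{eq:key}),
\be
\sum_o\left(\sqrt{P'_o}-\sqrt{P_o}\right)^2\le\sum_o\frac{(P'_o-P_o)^2}{P_o}\le\frac{{\rm Tr}\,T}{r^2}.
\ee
The vectors $\sqrt P$ and $\sqrt{P'}$ have lengths $\sqrt{Z_r}$ and $\sqrt{Z_{r-1}}$, both at least 1, so normalizing them does not increase their distance. The Hellinger distance between the two outcome distributions, defined as this Euclidean distance, is therefore at most $C/r$.

To pass from $\sigma_j$ to $\sigma_{j+1}$, condition on the first $j$ replaced photons. The POVM induced on the other $r=N-j\ge N/2$ photons again has product elements, and the squared Hellinger distance is jointly convex. Each step therefore contributes at most $2C/N$. By the triangle inequality, the Hellinger distance between the outcomes for $\sigma_0$ and for $\sigma_{N-k}$ is at most $\delta\equiv2C\epsilon$, for every photon-by-photon POVM.

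We may assume $\delta\le1$, since otherwise $M\ge1$ already gives the claim. The overlap $\sum_o\sqrt{P_oP'_o}$ of the two normalized distributions is then at least $1-\delta^2/2$ for each pulse, whatever the earlier results. By induction, the overlap for $M$ adaptively measured pulses is at least $(1-\delta^2/2)^M$. The total variation distance is thus at most $\delta\sqrt M$, and $M=\Omega(\epsilon^{-2})$.

\end{document}
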